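# The $L^p$ geometry of finite-energy $m$-subharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be any bounded $m$-hyperconvex domain and let $1\le p<\infty$. We show that the energy class $\mathcal E_{p,m}(\Omega)$ is the completion of the smooth potentials for the $L^p$ Mabuchi metric. Any two of its points are joined by an explicit geodesic, and the distance is convex along these geodesics. For $p>1$ the space is uniformly convex, with exactly the modulus of convexity of $L^p$. For $p=2$ it is CAT(0). The same results hold for $\omega$-$m$-subharmonic functions on every compact Kähler manifold. The proofs use no regularity theory for geodesics.

## 1. Introduction

Fix $n\ge2$, $1\le m\le n$ and $1\le p<\infty$. We treat two settings at once.

**(D)** $Z=\Omega\subset\mathbb C^n$ is a bounded $m$-hyperconvex domain, $\omega=dd^c|z|^2$ and $\theta=0$. A *potential* is an $m$-subharmonic function. The class $\mathcal B=\mathcal E_{0,m}(\Omega)$ consists of the bounded potentials with zero boundary values and finite Hessian mass.

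**(K)** $(Z,\omega)$ is a compact connected Kähler manifold of dimension $n$, and $\theta=\omega$. A *potential* is an $\omega$-$m$-subharmonic function, and $\mathcal B$ is the class of bounded potentials.

Put $\mathcal H=\mathcal B\cap C^\infty(Z)$, $\theta_u=\theta+dd^cu$, and
$$H(u)=\theta_u^m\wedge\omega^{n-m},\qquad E(u)=\frac1{m+1}\sum_{j=0}^m\int u\,\theta_u^j\wedge\theta^{m-j}\wedge\omega^{n-m}.$$
The energy class $\mathcal E_p=\mathcal E_{p,m}$ consists of the limits of decreasing sequences $u_j\in\mathcal B$ with $\sup_j\int|u_j|^pH(u_j)<\infty$. We write $P(u,v)$ for the largest potential below $\min(u,v)$, and
$$I_p(u,v)=\int|u-v|^p\,\big(H(u)+H(v)\big).$$

### Previous results

In (D), Åhag and Czyż [AC1] proved that
$$\mathbf d(u,v)=E(u)+E(v)-2E(P(u,v))$$
is a complete metric on $\mathcal E_1$. For $m<n$, their geodesic theorem requires an $(m+1)$-hyperconvex domain and $(m+1)$-subharmonic endpoints. For $m=n$, Rashkovskii [Ra] had shown that $E$ is affine along geodesics, and Abja [Ab] had studied the $L^2$ Riemannian structure.

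Åhag, Czyż, Lu and Rashkovskii [ACLR] later constructed Perron geodesics for every $m$. They proved a minimum principle and a criterion for these curves to attain their endpoints. For general $p$, Åhag and Czyż [AC2] showed that $I_p$ defines a complete *quasi*metric, in both settings.

In (K), Lu and Nguyen [LN2] proved that $(\mathcal E_1,\mathbf d)$ is complete. Recently Jin [J] and Ghosh–Jin–Wang–Xu [GJWX] obtained $C^{1,1}$ geodesics between smooth strictly admissible potentials. They deduced that the $L^p$ length distance on such potentials is a metric. For $m=1$ and $p=2$, nonpositive curvature is due to Chen and He [CH].

For $m=n$ in (K) there is a full theory. Darvas [D1, D2] identified the completion and proved that it is CAT(0) for $p=2$. Convexity of the distance is in [BDL, CC], and uniform convexity is in [DL].

### Results

For $u,v\in\mathcal B$ and $s\ge0$ set
$$D_s(u,v)=E(u)-E(P(u,v+s)),\qquad \Delta_s(u,v)=D_s(u,v)+D_s(v,u).$$
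Define
$$d_1=\Delta_0,\qquad d_p(u,v)^p=p(p-1)\int_0^\infty s^{p-2}\Delta_s(u,v)\,ds\quad(p>1).\tag{1.1}$$
The *segment* from $u_0$ to $u_1$ is the curve with these endpoints given by
$$u_t=\sup_{\tau\in\mathbb R}P\big(u_0+t\tau,\ u_1-(1-t)\tau\big),\qquad 0<t<1.\tag{1.2}$$

**Theorem.** In both settings, for all $1\le m\le n$ and $1\le p<\infty$, the following hold.

1. **Completeness.** $d_p$ extends uniquely to a metric on $\mathcal E_p$ such that $d_p(u_j,u)\to0$ whenever $u_j\searrow u$ in $\mathcal E_p$. This metric is complete, $\mathcal H$ is dense, and $C^{-1}I_p\le d_p^p\le CI_p$ for a constant $C$. Moreover $d_1=\mathbf d$.

2. **Geodesics.** For all $u_0,u_1\in\mathcal E_p$, the segment lies in $\mathcal E_p$ and satisfies $d_p(u_a,u_b)=|a-b|\,d_p(u_0,u_1)$. In $\mathcal E_1$, the energy $E$ is affine along segments.

3. **Convexity.** For any two segments in $\mathcal E_p$, the function $t\mapsto d_p(u_t,v_t)$ is convex.

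4. **Comparison with $L^p$.** Given $u_0,u_1,v\in\mathcal E_p$ and $0<t<1$, there are $x_0,x_1,y\in L^p[0,1]$ such that, with $x_t=(1-t)x_0+tx_1$,
$$\|x_0-x_1\|=d_p(u_0,u_1),\quad \|y-x_t\|=d_p(v,u_t),\quad \|y-x_i\|\le d_p(v,u_i)\quad(i=0,1).$$

5. **Mabuchi length.** For $u_0,u_1\in\mathcal H$,
$$d_p(u_0,u_1)=\inf_\gamma\int_0^1\Big(\int|\dot\gamma_t|^pH(\gamma_t)\Big)^{1/p}dt.$$
The infimum is over paths in $\mathcal H$ from $u_0$ to $u_1$ that are piecewise $C^1$ in the sup norm and bounded below by an element of $\mathcal B$.

**Corollary.** Let $p>1$. Then $(\mathcal E_p,d_p)$ is uniquely geodesic. For $0<\varepsilon<2$, its modulus of convexity
$$\delta(\varepsilon)=\inf\Big\{1-\frac{d_p(v,u_{1/2})}r:\ r>0,\ d_p(v,u_0),\,d_p(v,u_1)\le r,\ d_p(u_0,u_1)\ge\varepsilon r\Big\}$$
equals that of $L^p[0,1]$. The space $(\mathcal E_2,d_2)$ is a complete CAT(0) space.

For $p=1$, part 2 removes both $(m+1)$-hypotheses from [AC1]. To my knowledge, the results for $p>1$ in (D) are new even for plurisubharmonic functions. In (K) with $1<m<n$, the new points are the identification of the completion for $p>1$ and its curvature properties. The case $m=n$ of (K) is essentially known and is included only because the proof covers it.

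The main tool is a 1-Lipschitz "logarithm" $\ell_w$ with values in $L^p(H(w))$, defined through contact sets of envelopes. It preserves distances from $w$.

Several ideas come from the Kähler case. Formula (1.2) is the Legendre formula of Darvas–Rubinstein [DR], and its discretisation follows Ross–Witt Nyström [RWN]. Lemma 2.2 is a Hessian version of a theorem of Di Nezza–Trapani [DNT], which was related to distances in [DNL]. The proof of part 3 refines the $d_1$ argument of [BDL]. Deducing uniform convexity from the tangent space at a smooth approximate midpoint is the strategy of [DL].

## 2. Preliminaries

Potentials are stable under maxima, convex combinations and addition of constants. We use the following known facts. For (F1)–(F4), see [Lu], [AC1, §3] and [ACLR, §§2–4] in (D), and [LN1, LN2] in (K).

**(F1)** In (D), $\mathcal B$ is a convex cone. If $\rho\in\mathcal B$ and $u$ is a potential with $\rho\le u\le0$, then $u\in\mathcal B$ and $\int H(u)\le\int H(\rho)$. In (K), $\int H(u)$ is constant on $\mathcal B$.

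**(F2)** For bounded potentials, $H(\max(u,v))=H(u)$ on $\{u>v\}$. If $u\le v$, then $H(u)\le H(v)$ on $\{u=v\}$. Mixed Hessian measures are nonnegative. The operator $H$ is weakly continuous along uniformly convergent sequences and along uniformly bounded decreasing sequences.

**(F3)** For bounded potentials, $H(P(u,v))$ is carried by $\{P(u,v)=u\}\cup\{P(u,v)=v\}$.

**(F4)** On $\mathcal E_1$, the energy $E$ is increasing, concave and continuous along decreasing sequences, and
$$\int(u-v)H(u)\le E(u)-E(v)\le\int(u-v)H(v).$$

**(F5)** Every element of $\mathcal E_p$ is a decreasing limit of elements of $\mathcal H$. See [ACH, Theorem 5.2] and [LN1].

**(F6)** On $\mathcal E_p$, the quantity $I_p$ is finite, vanishes only on the diagonal, and satisfies $I_p(u,v)\le C(I_p(u,w)+I_p(w,v))$. Every $I_p$-Cauchy sequence converges, and $u_j\searrow u\in\mathcal E_p$ implies $I_p(u_j,u)\to0$. See [AC2].

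In (K), a normalisation $u\le0$ makes no difference in (F6). Indeed, $I_p$ is unchanged by adding a common constant, and $I_p$-bounded sets are bounded in $L^1$, hence uniformly bounded above.

For $\rho\in\mathcal B$ put
$$\mathcal B_\rho=\{u\in\mathcal B:u\ge\rho\},\qquad M=M_\rho=\int H(\rho).$$
On $\mathcal B_\rho$ all Hessian masses are at most $M$, so $E$ is $M$-Lipschitz there for the sup norm. For $\rho\in\mathcal H$ put
$$\mathcal H_\rho=\{w\in\mathcal H:\ w\ge\rho,\ \ w=\rho\text{ outside a compact subset of }Z\}.$$
The last condition is empty in (K). By Stokes' theorem, $\int H(w)=M$ for $w\in\mathcal H_\rho$.

Every finite subset of $\mathcal B$ has a lower bound in $\mathcal B$, and the same holds for $\mathcal H$. One takes the sum in (D) and a constant in (K).

**Lemma 2.1.** Let $\rho\in\mathcal H$, $\psi\in\mathcal B_\rho$ and $\eta>0$. Let $f\in C(\overline Z)$ satisfy $\psi\le f$. Then there is $\phi\in\mathcal H_\rho$ with $\psi-\eta\le\phi\le f+\eta$.

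*Proof.* Take $\phi_j\in\mathcal H$ decreasing to $\psi$. Dini's theorem, applied to $\max(\phi_j,f)$ on $\overline Z$, gives $\phi'\in\mathcal H$ with $\psi\le\phi'\le f+\eta$. In (K), take $\phi=\phi'$.

In (D), let $\phi$ be a regularised maximum of $\phi'-\eta$ and $\rho$. Choose it to exceed the maximum by at most $\eta$, and to equal the maximum where the two functions differ by at least $\eta/2$. Then $\phi=\rho$ near $\partial\Omega$. The required bounds hold because $\psi-\eta\le\max(\phi'-\eta,\rho)\le f$. ∎

**Lemma 2.2.** Let $w\in\mathcal H$ and let $\psi\le w$ be a bounded potential. Then $H(\psi)=H(w)$ on the closed set $K=\{\psi=w\}$.

*Proof.* By (F2), we only need $H(\psi)\ge\mathbf 1_KH(w)$.

*Setting (D).* Let $x\in K$ be a Lebesgue density point of $K$, and put
$$h_r(y)=r^{-2}(\psi-w)(x+ry),\qquad |y|<2.$$
For small $r$ we have $h_r\le0$ and $h_r(0)=0$. Also $h_r+C|y|^2$ is subharmonic, with $C$ independent of $r$. Hence $(h_r)$ is relatively compact in $L^1_{loc}$. Since $h_r\to0$ in measure, it follows that $h_r\to0$ in $L^1_{loc}$.

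Let $\kappa_r$ be the standard radial mollifier. Then
$$\nabla^2\big((\psi-w)*\kappa_r\big)(x)=\int h_r(-y)\,\nabla^2\kappa_1(y)\,dy\longrightarrow0.$$
So the nonnegative densities of $H(\psi*\kappa_r)$ converge almost everywhere on $K$ to the density of $H(w)$. Since $\psi*\kappa_r\searrow\psi$, weak convergence and Fatou's lemma give, for compact $L\subset K$,
$$H(\psi)(L)\ge\limsup_{r\to0}H(\psi*\kappa_r)(L)\ge H(w)(L).$$

*Setting (K).* The lower semicontinuous function $w-\psi\ge0$ is an increasing limit of smooth functions $h_j\ge0$. Let $\psi_j$ be the largest potential below $w-h_j$. By Chu–McCleerey [CM], the $\omega$-$m$-subharmonic envelope of a smooth function is $C^{1,1}$.

Since $\psi\le\psi_j\le w$, we have $\psi_j=w$ on $K$. Their second derivatives therefore agree almost everywhere on $K$, and $H(\psi_j)\ge\mathbf 1_KH(w)$. As $\psi_j\searrow\psi$, the claim follows. ∎

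## 3. The distance

### Elementary properties

Let $u,v\in\mathcal B$ and $s\ge0$. The function $P(u,v+s)$ belongs to $\mathcal B$. Pointwise it is nondecreasing, concave and 1-Lipschitz in $s$, and it equals $u$ for $s\ge\|u-v\|_\infty$. Hence $s\mapsto D_s(u,v)$ is nonnegative, nonincreasing, convex and Lipschitz, and it vanishes for $s\ge\|u-v\|_\infty$. In particular,
$$d_p(u,v)^p\le p\,\|u-v\|_\infty^{p-1}d_1(u,v).\tag{3.1}$$

If $u_j\searrow u$ and $v_j\searrow v$ in $\mathcal B$, then $P(u_j,v_j+s)\searrow P(u,v+s)$. By (F4) and dominated convergence, $D_s$ and $d_p$ are continuous along decreasing sequences in $\mathcal B$. They are also continuous under uniform convergence within a fixed $\mathcal B_\rho$.

The operation taking $\Delta_s$ to $d_p^p$ in (1.1) is linear and order preserving. It takes the function $(a-s)_+$ to $a_+^p$. We call this operation *integrating in $s$*, including when $p=1$.

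We have
$$\int(u-v-s)_+H(u)\le D_s(u,v)\le\int(u-v-s)_+H(v).\tag{3.2}$$
To see this, put $\varphi=P(u,v+s)$. The first inequality follows from (F4) and $u-\varphi\ge(u-v-s)_+$. For the second, (F4) gives $D_s(u,v)\le\int(u-\varphi)H(\varphi)$. By (F3) only $\{\varphi=v+s\}$ contributes, and there $H(\varphi)\le H(v)$ by (F2).

Integrating in $s$ gives
$$\int(u-v)_+^pH(u)+\int(v-u)_+^pH(v)\le d_p(u,v)^p\le\int(u-v)_+^pH(v)+\int(v-u)_+^pH(u).\tag{3.3}$$

### The logarithm

For $w\in\mathcal H$ and a bounded potential $u$, define
$$\ell_wu(x)=\max\{\tau\in\mathbb R:\ P(w,u-\tau)(x)=w(x)\}.$$
The set on the right is a closed half-line. Thus $\{\ell_wu\ge\tau\}=\{P(w,u-\tau)=w\}$, and $\ell_wu$ is a Borel function with $|\ell_wu|\le\|u-w\|_\infty$. The map $\ell_w$ preserves order, and $\ell_w(u+c)=\ell_wu+c$ for constants $c$. Moreover, for every potential $\chi$,
$$\chi\le\min(w,u-\tau)\ \text{ and }\ \chi(x)=w(x)\quad\Longrightarrow\quad\ell_wu(x)\ge\tau.\tag{3.4}$$

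**Proposition 3.1.** For $w\in\mathcal H$, $u\in\mathcal B$ and $s\ge0$,
$$D_s(u,w)=\int(\ell_wu-s)_+H(w).\tag{3.5}$$
If $\rho\in\mathcal H$, $w\in\mathcal H_\rho$ and $u,v\in\mathcal B_\rho$, then, with norms in $L^p(H(w))$,
$$\int\ell_wu\,H(w)=E(u)-E(w),\qquad\|\ell_wu\|=d_p(w,u),\qquad\|\ell_wu-\ell_wv\|\le d_p(u,v).\tag{3.6}$$

Some condition on $w$ is needed for (3.6), as $w=0$ in (D) shows.

*Proof.* Put $\varphi_s=P(u,w+s)$, so that $\{\varphi_s=w+s\}=\{\ell_wu\ge s\}$. For $h>0$, the function $\varphi_{s+h}-\varphi_s$ takes values in $[0,h]$. It vanishes on $\{\varphi_s=u\}$ and equals $h$ on $\{\varphi_{s+h}=w+s+h\}$. By (F3), (F4) and Lemma 2.2,
$$h\,H(w)(\ell_wu\ge s+h)\le E(\varphi_{s+h})-E(\varphi_s)\le h\,H(w)(\ell_wu\ge s).$$
Therefore $D_s(u,w)=\int_s^\infty H(w)(\ell_wu\ge r)\,dr$, which is (3.5).

Now let $w\in\mathcal H_\rho$ and $u\in\mathcal B_\rho$, and put $\psi_s=P(w,u+s)$. Since $\rho\le\psi_s\le w$, both $H(\psi_s)$ and $H(w)$ have mass $M$. Taking complements in Lemma 2.2 gives
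$$H(\psi_s)(\psi_s<w)=H(w)(\psi_s<w)=H(w)(-\ell_wu>s)=:\mu(s).$$
The function $\psi_{s+h}-\psi_s$ takes values in $[0,h]$ and vanishes on $\{\psi_s=w\}$. By (F3), it equals $h$ at $H(\psi_{s+h})$-almost every point of $\{\psi_{s+h}<w\}$. So (F4) gives
$$h\mu(s+h)\le E(\psi_{s+h})-E(\psi_s)\le h\mu(s).$$
Hence
$$D_s(w,u)=\int(-\ell_wu-s)_+H(w).\tag{3.7}$$
Subtracting (3.7) from (3.5) at $s=0$ gives the first identity in (3.6). Adding them and integrating in $s$ gives the second.

For the inequality we use the order argument of Crandall–Tartar [CT]. The function $\varphi=P(u,v+s)$ lies in $\mathcal B_\rho$, and $\ell_w\varphi\le\min(\ell_wu,\ell_wv+s)$. Thus
$$\int(\ell_wu-\ell_wv-s)_+H(w)\le\int(\ell_wu-\ell_w\varphi)H(w)=E(u)-E(\varphi)=D_s(u,v).$$
Exchange $u$ and $v$, add, and integrate in $s$. ∎

### Proof of part 1

For $w\in\mathcal H_\rho$ and $u,v\in\mathcal B_\rho$, (3.6) gives
$$d_p(w,u)\le\|\ell_wv\|+\|\ell_wu-\ell_wv\|\le d_p(w,v)+d_p(v,u).$$
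Given $u,v,w\in\mathcal H$, choose $\rho\in\mathcal H$ below all three. Lemma 2.1 with $\psi=f=w$ approximates $w$ uniformly by elements of $\mathcal H_\rho$. So the triangle inequality holds on $\mathcal H$, and then on $\mathcal B$ by (F5).

By (3.3), $d_p^p\le I_p$ on $\mathcal B$. For the converse, note that $D_s$ is nondecreasing in its first argument, by (3.5) and (F5). Suppose first that $v\le u$, and put $\varphi=(u+v)/2$. By (3.2),
$$D_s(u,v)\ge D_s(\varphi,v)\ge2^{-m}\int\Big(\frac{u-v}2-s\Big)_+\big(H(u)+H(v)\big).$$
Hence $d_p(u,v)^p\ge2^{-m-p}I_p(u,v)$ in this case.

For general $u,v\in\mathcal B$, put $\psi=P(u,v)$. Then $P(u,\psi+s)=P(u,v+s)$ and $D_s(\psi,u)=0$, and likewise with $u$ and $v$ exchanged. Consequently
$$d_p(u,v)^p=d_p(u,\psi)^p+d_p(v,\psi)^p.$$
The ordered case and (F6) now give $I_p(u,v)\le C2^{m+p}d_p(u,v)^p$.

For $u,v\in\mathcal E_p$, choose $u_j,v_j\in\mathcal B$ converging to them in $I_p$. These sequences are $d_p$-Cauchy, and $d_p(u,v):=\lim d_p(u_j,v_j)$ does not depend on the choices. The triangle inequality passes to the limit. By the quasi-triangle inequality, $d_p^p$ remains comparable to $I_p$.

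Nondegeneracy, completeness, convergence of decreasing sequences, density of $\mathcal H$ and uniqueness now follow from (F5) and (F6). Finally, $d_1=\mathbf d$ on $\mathcal B$, and both are continuous along decreasing sequences. ∎

## 4. Geodesics

Let $u_0,u_1\in\mathcal B$ and $R=\|u_0-u_1\|_\infty$. Write
$$\chi_\tau^t=P\big(u_0+t\tau,\ u_1-(1-t)\tau\big)=P(u_0,u_1-\tau)+t\tau.$$
This is concave and 1-Lipschitz in $\tau$. It equals $u_0+t\tau$ for $\tau\le-R$, and $u_1-(1-t)\tau$ for $\tau\ge R$. So the supremum in (1.2) may be taken over $[-R,R]$, and (1.2) is also valid at $t=0,1$.

It follows that $u_t$ is a uniform limit of finite maxima of potentials. Since
$$P(u_0,u_1)\le u_t\le(1-t)u_0+tu_1,$$
we have $u_t\in\mathcal B$.

**Proposition 4.1.** $E(u_t)=(1-t)E(u_0)+tE(u_1)$.

*Proof.* We may assume $R>0$. Fix $N\in\mathbb N$ and put $h=R/N$. For integers $j\ge0$ set
$$\phi_j=P(u_0+jh,u_1),\qquad\delta_j=\phi_{j+1}-\phi_j\in[0,h],\qquad c_j=\int\delta_jH(\phi_j).$$
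Then $\phi_N=u_1$ and $0\le c_j\le hM$, where $M=\int H(\phi_0)$.

Let $0<t\le1$ and write $\chi_j=\chi^t_{jh}$. For integers $a\le0\le b$, put
$$W_{a,b}=\max_{a\le j\le b}\chi_j\in\mathcal B.$$
On $U=\{\chi_{b+1}>\chi_b\}$, concavity gives $\chi_{b+1}>\chi_b>\chi_j$ for all $j<b$. Outside $U$ we have $W_{a,b+1}=W_{a,b}$. Since $\chi_j=\phi_j-(1-t)jh$ for $j\ge0$, we get
$$W_{a,b+1}-W_{a,b}=\big(\delta_b-(1-t)h\big)_+=:g.$$
By (F2), $H(W_{a,b})=H(\phi_b)$ and $H(W_{a,b+1})=H(\phi_{b+1})$ on $U$. Thus (F4) gives
$$\int gH(\phi_{b+1})\le E(W_{a,b+1})-E(W_{a,b})\le\int gH(\phi_b).$$

Since $g\le t\delta_b$, the right side is at most $tc_b$. For the left side, use (F3). On $\{\phi_{b+1}=u_0+(b+1)h\}$ we have $\delta_b=h$, so $g=th\ge t\delta_{b+1}$. On $\{\phi_{b+1}=u_1\}$ we have $\delta_{b+1}=0$. Therefore
$$tc_{b+1}\le E(W_{a,b+1})-E(W_{a,b})\le tc_b.$$
For $t=1$ this reads $c_{b+1}\le E(\phi_{b+1})-E(\phi_b)\le c_b$. Summing both estimates over $0\le b<N$ gives
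$$\big|E(W_{a,N})-E(W_{a,0})-t\big(E(u_1)-E(\phi_0)\big)\big|\le t(c_0-c_N)\le hM.\tag{4.1}$$

Now let $0<t<1$. Exchange $u_0$ with $u_1$, $t$ with $1-t$, and $j$ with $-j$. Then (4.1) with $a=0$ becomes
$$\big|E(W_{-N,0})-E(\phi_0)-(1-t)\big(E(u_0)-E(\phi_0)\big)\big|\le hM.$$
Adding (4.1) with $a=-N$ yields
$$|E(W_{-N,N})-(1-t)E(u_0)-tE(u_1)|\le2hM.$$
Since $0\le u_t-W_{-N,N}\le h$, we conclude by letting $N\to\infty$. ∎

### Proof of parts 2 and 3

We first take all endpoints in $\mathcal B$.

*Step 1: subsegments are segments.* Let $0\le a<b\le1$, let $z_r$ be the segment from $u_a$ to $u_b$, and put $t=(1-r)a+rb$. With $\sigma=(b-a)\tau$, we have
$$\chi^t_\tau\le\min\big(u_a+r\sigma,\ u_b-(1-r)\sigma\big).$$
Hence $u_t\le z_r$. Proposition 4.1 gives $d_1(u_t,z_r)=E(z_r)-E(u_t)=0$, so $u_t=z_r$.

*Step 2: we prove*
$$d_p(u_t,v_t)\le(1-t)d_p(u_0,v_0)+t\,d_p(u_1,v_1),\qquad 0<t<1.\tag{4.2}$$
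Let $s_0,s_1\ge0$ and $s=(1-t)s_0+ts_1$. Let $z_t$ be the segment with endpoints $z_i=P(u_i,v_i+s_i)$. Then $z_t\le u_t$. The substitution $\tau'=\tau+s_0-s_1$ in (1.2) gives $z_t\le v_t+s$. So $D_s(u_t,v_t)\le E(u_t)-E(z_t)$. Applying Proposition 4.1 and symmetrising, we get
$$\Delta_s(u_t,v_t)\le(1-t)\Delta_{s_0}(u_0,v_0)+t\Delta_{s_1}(u_1,v_1).\tag{4.3}$$

Let $\lambda_i\ge0$ be the nonincreasing function on $(0,\infty)$ whose distribution function is $|\{\lambda_i>s\}|=-\partial_s^+\Delta_s(u_i,v_i)$. It is bounded and vanishes for large arguments. Also
$$\Delta_s(u_i,v_i)=\int_0^\infty(\lambda_i-s)_+\,dr,\qquad d_p(u_i,v_i)=\|\lambda_i\|_p.$$

Put $\lambda=(1-t)\lambda_0+t\lambda_1$. Given $s>0$, let $r_*=\inf\{r:\lambda(r)\le s\}$. Then $\lambda(r_*+)\le s\le\lambda(r_*-)$, where left limits at $0$ are read as $+\infty$. So we can choose $s_i\in[\lambda_i(r_*+),\lambda_i(r_*-)]$ with $(1-t)s_0+ts_1=s$. Both functions $\lambda_i-s_i$ are nonnegative before $r_*$ and nonpositive after it. Hence (4.3) gives
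$$\Delta_s(u_t,v_t)\le\int_0^\infty(\lambda-s)_+\,dr.$$
This also holds for $s=0$, by taking $s_0=s_1=0$. Integrating in $s$ gives $d_p(u_t,v_t)\le\|\lambda\|_p$, and Minkowski's inequality proves (4.2).

*Step 3: convexity and constant speed.* Steps 1 and 2 give part 3 in $\mathcal B$. Constant curves are segments, so for $a<b$,
$$d_p(u_a,u_b)\le(1-a/b)\,d_p(u_0,u_b)\le(b-a)\,d_p(u_0,u_1).$$
The triangle inequality for $u_0,u_a,u_b,u_1$ forces equality.

*Step 4: general endpoints.* Let $u_i^k\in\mathcal B$ decrease to $u_i\in\mathcal E_p$, and fix $0<t<1$. At each point of $Z$, the functions
$$\tau\mapsto P\big(u_0^k+t\tau,\ u_1^k-(1-t)\tau\big)$$
decrease to the corresponding function for $u_0,u_1$. They are continuous and at most $C-\min(t,1-t)|\tau|$. By compactness in $\tau$, their maxima decrease to the supremum of the limit. Thus $u_t^k\searrow u_t$.

By (4.2), $d_p(u_t^k,0)$ is bounded. So $I_p(u_t^k,0)$ is bounded, and $u_t\in\mathcal E_p$. Parts 2 and 3 now pass to the limit, by part 1 and (F4). ∎

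## 5. Smooth approximation of segments

Segments need not be smooth, so Proposition 3.1 does not apply at $u_t$. We construct nearby smooth points at which the logarithms of $u_0$ and $u_1$ point in almost opposite directions.

**Proposition 5.1.** Let $u_0,u_1,\rho\in\mathcal H$ with $\rho\le u_0,u_1$, and put $R=\|u_0-u_1\|_\infty$. For $0<\eta<1$ there is a path $w_t=w_t^\eta$ in $\mathcal H_\rho$, smooth in $t$ for the sup norm, with
$$\|w_i-u_i\|_\infty\le3\eta\quad(i=0,1),\qquad|\dot w_t|\le2R.$$
For each fixed $0<t<1$, as $\eta\to0$,
$$d_p(w_t,u_t)\to0,\qquad\|\ell_{w_t}u_0+t\dot w_t\|\to0,\qquad\|\ell_{w_t}u_1-(1-t)\dot w_t\|\to0,\tag{5.1}$$
and $\|\dot w_t\|\to d_p(u_0,u_1)$. The norms are those of $L^p(H(w_t))$.

*Proof.* Choose a finite $\eta$-dense set $T\subset[-R,R]$ containing $0$, and choose $k>0$ with $\log|T|\le k\eta$. Write $\tau_\pm=\max(\pm\tau,0)$ and $b_\tau(t)=t\tau-\tau_+\le0$.

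For each $\tau\in T$, apply Lemma 2.1 with $f=\min(u_0+\tau_+,u_1+\tau_-)$ and $\psi=P(u_0+\tau_+,u_1+\tau_-)$. We obtain $\phi_\tau\in\mathcal H_\rho$ such that, for all $t\in[0,1]$,
$$\chi_\tau^t-\eta\le\phi_\tau+b_\tau(t)\le\min\big(u_0+t\tau,\ u_1-(1-t)\tau\big)+\eta.\tag{5.2}$$
Define
$$c(t)=\frac1k\log\sum_{\tau\in T}e^{kb_\tau(t)},\qquad w_t=\frac1k\log\sum_{\tau\in T}e^{k(\phi_\tau+b_\tau(t))}-c(t).$$
The function $c$ is convex, with $0\le c\le\eta$ and $|c'|\le R$. Hence $|c'(t)|\le\eta/\min(t,1-t)$ for $0<t<1$.

By the Gibbs variational formula, $w_t$ is the pointwise maximum, over probability vectors $q=(q_\tau)$, of the potentials
$$\Phi_q=\sum q_\tau\big(\phi_\tau+b_\tau(t)\big)-\frac1k\sum q_\tau\log q_\tau-c(t).$$
So $w_t$ is a smooth potential. It lies between $\min_\tau\phi_\tau$ and $\max_\tau\phi_\tau$, and therefore belongs to $\mathcal H_\rho$. From (5.2),
$$u_t-3\eta\le w_t\le(1-t)u_0+tu_1+2\eta.\tag{5.3}$$
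This gives the endpoint estimates.

At a point $x$, the maximising vector $q(x)$ has entries proportional to $e^{k(\phi_\tau(x)+b_\tau(t))}$. Put $\sigma(x)=\sum q_\tau(x)\tau$. Then $\dot w_t=\sigma-c'(t)$, so $|\dot w_t|\le2R$.

Fix $x$ and freeze the weights $q(x)$. The potential $\Phi_{q(x)}$ lies below $w_t$ and touches it at $x$. By (5.2),
$$\Phi_{q(x)}\le\min\big(u_0+t\sigma(x),\ u_1-(1-t)\sigma(x)\big)+2\eta\quad\text{on }Z.$$
It follows from (3.4) that the functions
$$e_0=\ell_{w_t}u_0+t\sigma+2\eta,\qquad e_1=\ell_{w_t}u_1-(1-t)\sigma+2\eta$$
are nonnegative. They are bounded independently of $\eta$. By (3.6) and Proposition 4.1,
$$0\le\int\big((1-t)e_0+te_1\big)H(w_t)=E(u_t)-E(w_t)+2\eta M\le5\eta M.\tag{5.4}$$
The last inequality uses (F4) and (5.3). Hence $\|e_i\|\to0$ for fixed $0<t<1$. This proves the last two limits in (5.1).

Estimate (5.4) also gives $E(w_t)-E(u_t)\le2\eta M$. By (3.2) and (5.3), $D_0(u_t,w_t)\le3\eta M$. Thus
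$$d_1(w_t,u_t)=E(w_t)-E(u_t)+2D_0(u_t,w_t)\le8\eta M,$$
and (3.1) gives $d_p(w_t,u_t)\to0$. Finally, by (3.6) and part 2,
$$t\|\dot w_t\|=d_p(w_t,u_0)+o(1)\longrightarrow t\,d_p(u_0,u_1).\qquad∎$$

### Proof of part 4

First let $u_0,u_1,v\in\mathcal H$, and choose $\rho\in\mathcal H$ below all three. In $L^p(H(w_t))$ put $f=\dot w_t$ and $g=\ell_{w_t}v$. By (3.6) and Proposition 5.1, as $\eta\to0$,
$$\begin{aligned}\|f\|&=d_p(u_0,u_1)+o(1),&\|g+tf\|&\le d_p(v,u_0)+o(1),\\ \|g\|&=d_p(v,u_t)+o(1),&\|g-(1-t)f\|&\le d_p(v,u_1)+o(1).\end{aligned}\tag{5.5}$$

For $u_0,u_1,v\in\mathcal E_p$, approximate by elements of $\mathcal H$. All four distances converge, by part 3. A diagonal argument gives finite measures $\mu_j$ and pairs $F_j=(f_j,g_j)$ in $L^p(\mu_j)$ that satisfy (5.5) as $j\to\infty$.

Let $\nu_j$ be the image of $|F_j|^p\mu_j$ on the unit circle under $F_j/|F_j|$. These measures have bounded mass, so a subsequence converges weakly to a measure $\nu$. The coordinate functions $f,g$ on the circle satisfy
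$$\|\alpha f+\beta g\|_{L^p(\nu)}=\lim_j\|\alpha f_j+\beta g_j\|_{L^p(\mu_j)}\qquad(\alpha,\beta\in\mathbb R).$$
So they satisfy (5.5) without error terms.

The measure $\nu$ is a multiple of an image of Lebesgue measure on $[0,1]$. Hence $L^p(\nu)$ embeds linearly and isometrically in $L^p[0,1]$. Take $x_0=-tf$, $x_1=(1-t)f$ and $y=g$. ∎

### Proof of part 5

Let $\gamma$ be an admissible path. Its Hessian masses are bounded, so $\gamma$ is $d_p$-Lipschitz by (3.3).

For all but finitely many $t$, the quotients $(\gamma_{t+h}-\gamma_t)/h$ converge uniformly to $\dot\gamma_t$. This limit is continuous on $\overline Z$, and it vanishes on $\partial\Omega$ in (D). Also $H(\gamma_{t+h})\to H(\gamma_t)$ weakly. Thus (3.3) gives
$$\lim_{h\downarrow0}\frac{d_p(\gamma_t,\gamma_{t+h})}h=\|\dot\gamma_t\|_{L^p(H(\gamma_t))}.$$
Integrating in $t$ shows that $d_p(u_0,u_1)$ is at most the length of $\gamma$.

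Conversely, take $w_t$ from Proposition 5.1. Join $u_0$ to $w_0$ and $w_1$ to $u_1$ by affine paths. Each of these has length at most $3\eta M^{1/p}$. By dominated convergence, the length of $w$ tends to $d_p(u_0,u_1)$. ∎

In (K), the $\phi_\tau$ can be chosen strictly admissible. Apply Lemma 2.1 with $\eta/2$, then replace $\phi_\tau$ by $(1-\epsilon)\phi_\tau+\epsilon\max\phi_\tau$ for small $\epsilon$. Then $w_t$ is strictly admissible too. So $d_p$ extends the Hessian length distance studied in [J, GJWX].

## 6. Proof of the Corollary

*Uniqueness of geodesics.* Put $d=d_p(u_0,u_1)$. Suppose that $d_p(v,u_0)=td$ and $d_p(v,u_1)=(1-t)d$. In part 4, strict convexity of $L^p$ forces $y=x_t$. Hence $v=u_t$.

*CAT(0).* For $p=2$, part 4 and the Hilbert space identity for $\|y-x_t\|^2$ give
$$d_2(v,u_t)^2\le(1-t)d_2(v,u_0)^2+t\,d_2(v,u_1)^2-t(1-t)d_2(u_0,u_1)^2.$$
This is the CAT(0) inequality.

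*The modulus.* Part 4 with $t=1/2$ gives $\delta\ge\delta_{L^p}$.

For the converse, choose $w\in\mathcal H$ with $\theta_w$ strictly $m$-positive. Take $w=0$ in (K), and in (D) take the smooth strictly $m$-subharmonic exhaustion function of [ACH]. For $f_0,f_1\in C_c^\infty(Z)$ and small $r>0$, the functions $u_i=w+rf_i$ belong to $\mathcal H$. By (3.3),
$$d_p(w+rf_0,w+rf_1)=r\|f_0-f_1\|_{L^p(H(w))}+o(r).$$

Put $\bar u=(u_0+u_1)/2$. Then $0\le\bar u-u_{1/2}\le Cr$. By Proposition 4.1 and (F4),
$$d_1(\bar u,u_{1/2})=E(\bar u)-\frac{E(u_0)+E(u_1)}2\le\frac14\int(u_1-u_0)\big(H(u_0)-H(u_1)\big)=O(r^2).$$
Thus $d_p(\bar u,u_{1/2})=o(r)$ by (3.1). After division by $r$, the distances among $w,u_0,u_1,u_{1/2}$ therefore converge to the distances among $0,f_0,f_1,(f_0+f_1)/2$ in $L^p(H(w))$.

The space $C_c^\infty(Z)$ is dense in $L^p(H(w))$, which is isometric to $L^p[0,1]$. Hence $\delta(\varepsilon)\le\delta_{L^p}(\varepsilon')$ whenever $\varepsilon<\varepsilon'<2$. Continuity of $\delta_{L^p}$ completes the proof. ∎
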